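\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in,letterpaper]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Edges}{{\mathcal E}}
\newcommand{\Verts}{{\mathcal V}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Short Proofs for Generic Global Rigidity]{Short Proofs for Generic Global Rigidity in Complex and Pseudo-Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

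\begin{abstract}
In this paper we give a short proof of the theorem of Gortler and Thurston that the same graphs are generically globally rigid in $d$-dimensional Euclidean, complex and pseudo-Euclidean space. The pseudo-Euclidean case follows, in both directions, from one explicit formula containing a transcendental parameter. The complex case needs only the Leibniz rule and the fact that a compact curve cannot have exactly one endpoint. Neither argument quotes any theorem of rigidity theory. We also derive the extension to hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Connelly~\cite{Con05} and Gortler, Healy and Thurston~\cite{GHT} used stress matrices to characterize the graphs that are generically globally rigid (GGR) in Euclidean space. Gortler and Thurston~\cite{GT} then proved that this class of graphs does not change on passing to $\CC^d$, or to $\RR^d$ with an indefinite metric. Their theorem has become a standard tool; see for instance~\cite{Gar,DNS}. Their proof is the only one we know. Its complex half quotes the stress matrix characterization, which in turn rests on the duality theory of varieties and on degree theory for singular spaces. Its pseudo-Euclidean half uses the complex half in one direction. In the other it applies a Pogorelov map, and shows that the output can be generic by studying the components, dimensions and complexification of the variety of equivalent pairs.

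We prove both halves from scratch. For pseudo-Euclidean space (Theorem~\ref{thm:pseudo}), we fix a single equivalent pair and insert a scalar $t$ into the Pogorelov map. The output is visibly generic at $t=\sqrt{-1}$, and so it is generic at all but countably many real $t$. This takes half a page and is independent of the complex case. The Pogorelov map, and the scaling that introduces $t$, both appear in~\cite{GT}. What we add is the use of $t$ as a free parameter, which removes the need to study any variety.

For complex space (Theorem~\ref{thm:complex}), we keep the plan of~\cite{Con05,GHT}: confine all equivalent frameworks to a stress kernel, and then argue by parity. Here the saving is in the tools. Two applications of a derivation of $\CC$ replace the algebraic geometry, and the preimage of one ray replaces the degree theory. The textbook facts that we use are stated in Section~\ref{sec:background}.

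We also recover the results of~\cite{GT} that global rigidity is a generic property in $\CC^d$ and that the equivalence extends to hyperbolic space. We do not revisit their partial result on whether it is a generic property in pseudo-Euclidean space.

\section{Initial Definitions}

Our conventions are those of~\cite{GT}. Throughout, $d\ge1$ and $\Gamma$ is a finite graph with vertex set $\Verts$, edge set $\Edges$ and $v=|\Verts|$.

\begin{definition}
Fix an integer $s$ with $0\le s\le d$. The \emph{pseudo-Euclidean space} $\SSS^d$ is $\RR^d$ with the squared length $|z|^2:=-\sum_{j\le s}z_j^2+\sum_{j>s}z_j^2$. Taking $s=0$ gives Euclidean space $\EE^d$. In $\CC^d$ we put $|z|^2:=\sum_j z_j^2$, without conjugation.
\end{definition}

\begin{definition}
A \emph{framework} of $\Gamma$ in one of these spaces is a map $p$ from $\Verts$ to the space. Its $j$th coordinate is a scalar function $p_j$ on $\Verts$. Frameworks $p$ and $q$ are \emph{equivalent} if
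\[
|p(u)-p(w)|^2=|q(u)-q(w)|^2
\]
for all edges $\{u,w\}$, and \emph{congruent} if this holds for all pairs of vertices. We call $p$ \emph{globally rigid} if every equivalent framework in the same space is congruent to $p$.
\end{definition}

\begin{definition}
A framework $p$ is \emph{generic} if the $dv$ numbers $p_j(u)$ are algebraically independent over $\QQ$. The graph $\Gamma$ is \emph{GGR} in a space if all of its generic frameworks in that space are globally rigid.
\end{definition}

\section{Complex Generic Global Rigidity}

In this section we prove the following.

\begin{theorem}\label{thm:complex}
$\Gamma$ is GGR in $\CC^d$ if and only if it is GGR in $\EE^d$. Moreover, both statements hold as soon as one generic framework, in either space, is globally rigid in that space.
\end{theorem}

\begin{remark}\label{rem:auto}
The last claim is immediate for $\CC^d$. Any two generic complex frameworks are related by a field automorphism of $\CC$ (Fact~\ref{fact:fields}). Applied to coordinates, this automorphism permutes the complex frameworks, and it preserves equivalence and congruence.
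\end{remark}

\subsection{$\Rightarrow$ of Theorem~\ref{thm:complex}}

A generic framework in $\EE^d$ is also a generic framework in $\CC^d$. If it is globally rigid among complex frameworks, then it is globally rigid among real ones. \qed

\subsection{$\Leftarrow$ of Theorem~\ref{thm:complex}}

We will show that a generic framework that is globally rigid in $\EE^d$ stays globally rigid in $\CC^d$. Together with Remark~\ref{rem:auto} and the direction above, this gives the whole theorem.

Choose a vertex $u_0$, and translate every framework so that $u_0$ is at the origin. Frameworks are then elements of $U^d$, where $U$ is the space of functions $\Verts\to\CC$ that vanish at $u_0$. In this subsection, ``generic'' refers to the remaining $d(v-1)$ coordinates.

\begin{definition}
For $x,y\in U$, let $x*y\in\CC^{\Edges}$ have the entry
\[
(x(u)-x(w))\,(y(u)-y(w))
\]
on the edge $\{u,w\}$. For $p,q\in U^d$, let $p*q:=\sum_j p_j*q_j$, so that $p*p$ lists the squared edge lengths of $p$. Put
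\[
T(p):=\{p*g : g\in U^d\},\qquad
K(p):=\{x\in U : x*y\in T(p)\text{ for all }y\in U\}.
\]
\end{definition}

Both are linear spaces. (They are the column space of the rigidity matrix and, up to constants, the shared stress kernel of~\cite{GHT}.) Directly from the definition,
\begin{equation}\label{eq:TK}
q\in K(p)^d \iff T(q)\subseteq T(p).
\end{equation}
In particular, $p\in K(p)^d$.

Part (a) of the next lemma is the key step of~\cite{Con05}. Part (b) is our substitute for the flatness of contact loci in~\cite{GHT}.

\begin{lemma}\label{lem:leibniz}
Let $p\in U^d$ be generic, and let $K=K(p)$.
\begin{enumerate}
\item[(a)] Every $q\in U^d$ that is equivalent to $p$ lies in $K^d$.
\item[(b)] For all $x,y\in K$ there is an $f\in K^d$ with $x*y=p*f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p$ is generic, for each $g\in U^d$ there is a derivation $\delta$ of $\CC$ with $\delta p=g$ (Fact~\ref{fact:fields}). Here $\delta$ acts entry by entry, so it satisfies the Leibniz rule for~$*$.

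(a) Applying $\delta$ to $p*p=q*q$ gives $p*g=q*\delta q$. As $g$ is arbitrary, $T(p)\subseteq T(q)$. On the other hand $\dim T(q)\le\dim T(p)$, because a minor of the linear map $g\mapsto p*g$ that vanishes at the generic point $p$ vanishes identically. Hence $T(q)=T(p)$, and~\eqref{eq:TK} applies.

(b) Since $x\in K$, we can write $x*y=p*f$ with $f\in U^d$. Applying $\delta$ gives
\[
f*g=x*\delta y+y*\delta x-p*\delta f .
\]
All three terms on the right lie in $T(p)$. As $g$ is arbitrary, $T(f)\subseteq T(p)$, and~\eqref{eq:TK} applies again.
\end{proof}

The second ingredient is a statement about matrices. It is the mod~$2$ degree argument of~\cite{GHT}, cut down to one ray. Let $\Sym_k$ be the space of real symmetric $k\times k$ matrices. Let $\GG_r\subseteq\Sym_k$ consist of the positive semidefinite (PSD) matrices of rank $r$, and let $\GG:=\GG_0\cup\dots\cup\GG_d$. Thus $\GG$ is the closed set of all matrices $QQ\tr$ with $Q\in\RR^{k\times d}$.

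\begin{lemma}\label{lem:ray}
Let $\mu$ be a linear map from $\Sym_k$ onto a real vector space $L$. Let $P\in\RR^{k\times d}$ have rank $\min(k,d)$, and put $X_0:=PP\tr$. Suppose that
\begin{enumerate}
\item[(i)] some linear functional $\lambda$ on $L$ has $\lambda(\mu(X))>0$ for all nonzero PSD $X$;
\item[(ii)] every element of $L$ equals $\mu(PF\tr+FP\tr)$ for some $F\in\RR^{k\times d}$;
\item[(iii)] $X_0$ is the only $X\in\GG$ with $\mu(X)=\mu(X_0)$.
\end{enumerate}
Then $\mu$ is injective.
\end{lemma}

\begin{proof}
If $k\le d$, then $X_0$ is positive definite and $\GG$ contains a neighborhood of $X_0$ in $\Sym_k$. So (iii) forces $\ker\mu=0$. We now assume $k>d$ and derive a contradiction.

Each $\GG_r$ is a manifold of dimension $kr-\binom r2$ (Fact~\ref{fact:gram}). Put $N:=\dim\GG_d$. Since $\dim\GG_r-\dim\GG_{r-1}=k-r+1\ge2$ for $1\le r\le d$, we have
\begin{equation}\label{eq:codim}
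\dim\GG_r\le N-2\qquad\text{for } r<d.
\end{equation}
The matrix $PF\tr+FP\tr$ is the velocity of $(P+tF)(P+tF)\tr$ at $t=0$, so by (ii) the map $\mu\colon\GG_d\to L$ is a submersion at $X_0$. By (iii) its fiber there is a single point. Hence $\dim L=N$, and this map is a local diffeomorphism at $X_0$.

Give $L$ a Euclidean norm. By (iii), the formula
\[
h(X):=\frac{\mu(X-X_0)}{\|\mu(X-X_0)\|}
\]
defines a map from $\GG\setminus\{X_0\}$ to the unit sphere of $L$, which has dimension $N-1$. By Sard's theorem there is a unit vector $\xi$ with $\lambda(\xi)<0$ that is a regular value of $h$ on every $\GG_r\setminus\{X_0\}$. By~\eqref{eq:codim}, $h^{-1}(\xi)$ misses $\GG_r$ for $r<d$. So $h^{-1}(\xi)$ is a $1$-manifold without boundary inside $\GG_d$. Consider
\[
Z:=\{X_0\}\cup h^{-1}(\xi)=\{X\in\GG : \mu(X-X_0)\in\RR_{\ge0}\,\xi\}.
\]
Near $X_0$, the local diffeomorphism $\mu$ identifies $Z$ with a half-open interval that ends at $X_0$. The set $Z$ is closed. It is also bounded: on $Z$ we have $\lambda(\mu(X))\le\lambda(\mu(X_0))$, while (i) gives $\lambda(\mu(X))\ge c\|X\|$ for some $c>0$ and all PSD $X$. Thus $Z$ is a compact $1$-manifold with exactly one boundary point, contradicting Fact~\ref{fact:top}.
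\end{proof}

We can now finish this direction.

\begin{proof}
Let $p$ be real, generic, and globally rigid in $\EE^d$. Then $\Gamma$ is connected, since otherwise we could translate one of its components. As $p$ is real, $K=K(p)$ is stable under complex conjugation, so it has a basis $b_1,\dots,b_k$ of real functions. For a complex symmetric $k\times k$ matrix $X$, put
\[
\mu(X):=\sum_{l,m}X_{lm}\;b_l*b_m .
\]
We record $q\in K^d$ by the $k\times d$ matrix $Q$ with $q_j=\sum_l Q_{lj}b_l$, and likewise $p$ by $P$ and $f$ by $F$. Then
\[
\mu(QQ\tr)=q*q,\qquad \mu(PF\tr+FP\tr)=2\,p*f .
\]
Let $B$ be the matrix whose columns are the independent vectors $b_l$. The inner products $\sum_jq_j(u)q_j(w)$ are the entries of $BQQ\tr B\tr$. With $u_0$ at the origin, inner products and squared distances determine each other. So for $q\in K^d$,
\begin{equation}\label{eq:dict}
\begin{aligned}
q\text{ is equivalent to }p&\iff\mu(QQ\tr)=\mu(PP\tr),\\
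q\text{ is congruent to }p&\iff QQ\tr=PP\tr .
\end{aligned}
\end{equation}

We apply Lemma~\ref{lem:ray} to the restriction of $\mu$ to $\Sym_k$, with $L:=\mu(\Sym_k)\subseteq\RR^\Edges$. By genericity $P$ has rank $\min(v-1,d)$. This equals $\min(k,d)$, because $P$ has $k\le v-1$ rows.

For (i), let $\lambda$ be the sum of the coordinates. If $X\ne0$ is PSD, then $\mu(X)$ is a nonempty sum of terms $x*x$ with $x\in U$ real and nonzero. Such an $x$ is not constant, so it changes along some edge, and $\lambda(x*x)>0$.

For (ii), note that the vectors $b_l*b_m$ span $L$. By Lemma~\ref{lem:leibniz}(b), each of them equals $p*f$ for some $f\in K^d$, and we may replace $f$ by its real part.

Finally, (iii) follows from~\eqref{eq:dict} and the global rigidity of $p$ in $\EE^d$.

Therefore $\mu$ is injective on real symmetric matrices. Since it has real coefficients, it is also injective on complex ones. Any complex framework $q$ equivalent to $p$ lies in $K^d$ by Lemma~\ref{lem:leibniz}(a), so by~\eqref{eq:dict} it is congruent to $p$.
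\end{proof}

\section{Pseudo-Euclidean Generic Global Rigidity}

This section uses nothing from the previous one.

\begin{theorem}\label{thm:pseudo}
For every $s$, the graph $\Gamma$ is GGR in $\SSS^d$ if and only if it is GGR in $\EE^d$.
\end{theorem}

Frameworks in both spaces are maps $\Verts\to\RR^d$, and one construction will serve for both directions.

\begin{definition}
Given $p,q\colon\Verts\to\RR^d$, put $a:=(p+q)/2$ and $f:=(p-q)/2$. For a nonzero scalar $t$, define $p^t$ and $q^t$ by
\[
(p^t_j,\;q^t_j):=
\begin{cases}
(t\,a_j-f_j/t,\;\; t\,a_j+f_j/t) & \text{if } j\le s,\\
(p_j,\;q_j) & \text{if } j>s.
\end{cases}
\]
\end{definition}

At $t=1$ this is the Pogorelov map of~\cite{GT}, which is credited there to Saliola and Whiteley and is built on the averaging principle (see~\cite{Con91,SW}). The factors $t$ and $1/t$ are the ``coordinate scaling'' of~\cite{GT}.

\begin{lemma}\label{lem:swap}
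Let $t\ne0$ be real. Measure $p,q$ in one of the spaces $\EE^d,\SSS^d$, and measure $p^t,q^t$ in the other. Then for all vertices $u,w$,
\[
|p^t(u)-p^t(w)|^2-|q^t(u)-q^t(w)|^2=|p(u)-p(w)|^2-|q(u)-q(w)|^2 .
\]
\end{lemma}

\begin{proof}
The coordinates $j>s$ contribute equally to the two sides. For $j\le s$, put $\alpha:=a_j(u)-a_j(w)$ and $\beta:=f_j(u)-f_j(w)$. Then
\[
(t\alpha-\beta/t)^2-(t\alpha+\beta/t)^2=-4\alpha\beta=-\bigl[(\alpha+\beta)^2-(\alpha-\beta)^2\bigr],
\]
and the two metrics count coordinate $j$ with opposite signs.
\end{proof}

\begin{lemma}\label{lem:generic}
If $p$ is generic, then $p^t$ is generic for all but countably many real~$t$.
\end{lemma}

\begin{proof}
Let $i=\sqrt{-1}$. For $j\le s$ we have $p^i_j=i\,a_j+i f_j=i\,p_j$. So $p^i$ is obtained from $p$ by multiplying some coordinates by a nonzero algebraic number, and it is a generic complex framework.

Let $\phi$ be a nonzero polynomial over $\QQ$ in $dv$ variables. Then $\phi(p^t)$ is a Laurent polynomial in $t$ that is nonzero at $t=i$, so it has only finitely many roots. There are countably many $\phi$.
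\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Suppose that $\Gamma$ is not GGR in one of the two spaces. There it has a generic framework $p$ and an equivalent, non-congruent framework $q$. By Lemma~\ref{lem:generic}, choose a real $t\neq0$ with $p^t$ generic. By Lemma~\ref{lem:swap}, $p^t$ and $q^t$ are equivalent and non-congruent in the other space. So $\Gamma$ is not GGR there either.
\end{proof}

\begin{remark}
Lemma~\ref{lem:swap} treats each pair of vertices separately. So the same proof shows that a pair is globally linked in $\EE^d$ if and only if it is globally linked in $\SSS^d$. (A pair is \emph{globally linked} if its squared distance is the same in any two equivalent frameworks, one of which is generic.)
\end{remark}

\section{Extension to Hyperbolic Space}

The two theorems are now proved. As in~\cite{GT}, coning carries them over to hyperbolic space. Let $\MM^{d+1}$ denote $\SSS^{d+1}$ with $s=1$, and model $\HH^d$ by the vectors $z\in\MM^{d+1}$ with $|z|^2=-1$ and $z_1>0$. Hyperbolic distances and the inner products $\langle\cdot,\cdot\rangle$ of $\MM^{d+1}$ determine each other. A framework $p$ in $\HH^d$ is generic if the $dv$ ratios $p_j(u)/p_1(u)$, $j\ge2$, are algebraically independent over~$\QQ$.

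\begin{corollary}
$\Gamma$ is GGR in $\HH^d$ if and only if it is GGR in $\EE^d$.
\end{corollary}

Let $\Gamma^c$ be $\Gamma$ together with a new vertex $c$ joined to all of $\Verts$. For this corollary only, we quote the theorem of Connelly and Whiteley~\cite{CW} that $\Gamma$ is GGR in $\EE^d$ if and only if $\Gamma^c$ is GGR in $\EE^{d+1}$.

\begin{proof}
Following~\cite{GT}, call a framework $r$ of $\Gamma^c$ in $\MM^{d+1}$ \emph{upper coned} if for all $u\in\Verts$ we have $r(u)-r(c)=\alpha_u\hat r(u)$ with $\alpha_u>0$ and $\hat r(u)\in\HH^d$. This is an open condition, and under it
\[
|r(u)-r(c)|^2=-\alpha_u^2,\qquad
|r(u)-r(w)|^2=-\alpha_u^2-\alpha_w^2-2\alpha_u\alpha_w\langle\hat r(u),\hat r(w)\rangle .
\]
So two upper coned frameworks are equivalent (resp.\ congruent) exactly when they have the same $\alpha_u$ and their projections to $\HH^d$ are equivalent (resp.\ congruent). If $r$ is generic, so is $\hat r$. Conversely, a generic $\hat r$ lifts to a generic $r$ for almost every choice of $r(c)$ and the $\alpha_u$.

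If $\Gamma$ is GGR in $\EE^d$, then $\Gamma^c$ is GGR in $\EE^{d+1}$, and hence in $\MM^{d+1}$ by Theorem~\ref{thm:pseudo}. By lifting, $\Gamma$ is GGR in $\HH^d$.

Now suppose that $\Gamma$ is not GGR in $\EE^d$. We may assume that $\Gamma$ is connected, since otherwise it is clearly not GGR in $\HH^d$. Let $r_0$ place $c$ at the origin and all of $\Verts$ at $(1,0,\dots,0)$; it is upper coned. Take a generic framework $p$ of $\Gamma^c$ in $\EE^{d+1}$ within distance $\eta$ of $r_0$. Since $\Gamma^c$ is not GGR in $\EE^{d+1}$, Theorem~\ref{thm:complex} gives an equivalent, non-congruent $q$. In $q$ the edges of the connected graph $\Gamma$ have length $O(\eta)$, and the edges at $c$ have length $1+O(\eta)$. So after a rigid motion, $q$ is within $O(\eta)$ of $r_0$. For small $\eta$ and $t$ near $1$, both $p^t$ and $q^t$ are then near $r_0$, and hence upper coned. By Lemma~\ref{lem:generic} we can choose such a $t$ with $p^t$ generic. By Lemma~\ref{lem:swap}, the projections of $p^t$ and $q^t$ show that $\Gamma$ is not GGR in $\HH^d$.
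\end{proof}

\section{Algebraic and Topological Background}\label{sec:background}

We collect here the standard facts used in the proof of Theorem~\ref{thm:complex}. A \emph{derivation} of $\CC$ is an additive map $\delta\colon\CC\to\CC$ with $\delta(xy)=x\,\delta y+y\,\delta x$.

\begin{fact}[see {\cite[Chapters V and VIII]{Lang}}]\label{fact:fields}
Let $z_1,\dots,z_n\in\CC$ be algebraically independent over $\QQ$, and let $g_1,\dots,g_n\in\CC$. There is a derivation of $\CC$ that sends each $z_l$ to $g_l$. If the $g_l$ are also algebraically independent, there is a field automorphism of $\CC$ that sends each $z_l$ to $g_l$.
\end{fact}

\begin{proof}
Complete the $z_l$ to a transcendence basis of $\CC$. In characteristic zero, derivations extend to algebraic extensions, so each $\partial/\partial z_l$ extends to $\CC$. Take $\sum_l g_l\,\partial/\partial z_l$. For the second claim, complete the $g_l$ to a transcendence basis as well, and choose a bijection of the two bases that sends $z_l$ to $g_l$. This gives an isomorphism of the fields they generate, which extends to their common algebraic closure $\CC$.
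\end{proof}

\begin{fact}\label{fact:gram}
For $0\le r\le k$, the set $\GG_r$ is a smooth submanifold of $\Sym_k$ of dimension $kr-\binom r2$.
\end{fact}

\begin{proof}
After a permutation of the indices, a given point of $\GG_r$ has a positive definite leading $r\times r$ block. Near this point, $\GG_r$ consists of the matrices
$\left(\begin{smallmatrix}A&C\\ C\tr&C\tr A^{-1}C\end{smallmatrix}\right)$
with $A$ positive definite and $C\in\RR^{r\times(k-r)}$. This is a graph over $\binom{r+1}2+r(k-r)=kr-\binom r2$ free parameters.
\end{proof}

\begin{fact}[{\cite[\S\S2--3 and Appendix]{Mil}}]\label{fact:top}
For a smooth map from an $m$-manifold to an $n$-manifold, almost every point of the target is a regular value (Sard's theorem). The preimage of a regular value is empty or a submanifold of dimension $m-n$; in particular it is empty if $m<n$. A compact smooth $1$-manifold has an even number of boundary points.
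\end{fact}

\begin{thebibliography}{99}

\bibitem{Con91}
R.~Connelly, \emph{On generic global rigidity}, in Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 147--155.

\bibitem{Con05}
R.~Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{CW}
R.~Connelly and W.~Whiteley, \emph{Global rigidity: the effect of coning}, Discrete Comput. Geom. 43 (2010), 717--735.

\bibitem{DNS}
S.~Dewar, A.~Nixon and B.~Smith, \emph{Odd realisation numbers of rigid graphs}, arXiv:2611.12245.

\bibitem{Gar}
D.~Garamv\"olgyi, \emph{Stress-linked pairs of vertices and the generic stress matroid}, arXiv:2308.16851.

\bibitem{GHT}
S.~J. Gortler, A.~D. Healy and D.~P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem{GT}
S.~J. Gortler and D.~P. Thurston, \emph{Generic global rigidity in complex and pseudo-Euclidean spaces}, in Rigidity and Symmetry, Fields Inst. Commun. 70, Springer, 2014, 131--154; arXiv:1212.6685.

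\bibitem{Lang}
S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Mil}
J.~Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem{SW}
F.~V. Saliola and W.~Whiteley, \emph{Some notes on the equivalence of first-order rigidity in various geometries}, arXiv:0709.3354.

\end{thebibliography}
\end{document}
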